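\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist{itemsep=0.1em, topsep=0.2em}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Induced vertex-Ramsey numbers of sparse graphs\\ are almost linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d$-degenerate graph $H$ on $n$ vertices there is a graph with $dn^{1+o(1)}$ vertices in which every set containing a constant proportion of the vertices spans an induced copy of $H$. For every $d$ this is best possible up to the factor $n^{o(1)}$. In particular, for graphs of bounded degree it replaces the essentially quadratic bound of Brown and R\"odl on induced vertex-Ramsey numbers by an almost linear one. The host graph is assembled from random copies of $H$ arranged in a tree. Vertices whose image is unavailable are postponed to deeper levels, where there are more copies to choose from, and all unwanted edges are removed at the very end.
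\end{abstract}

\section{Introduction}

Induced Ramsey theory asks for small graphs $G$ such that every colouring of $G$ contains a monochromatic induced copy of a given graph $H$. For dense $H$, much of the recent progress has come from the hypergraph container theorem \cite{BMS, ST} (see \cite{NP} for a short proof). This line of work \cite{CDLRS, BS} led to the exponential bound for edge-colourings of Arag\~ao, Campos, Dahia, Filipe, and Marciano \cite{ACDFM}. Sparse graphs are less well understood. Graphs of bounded degree have polynomial induced Ramsey numbers \cite{LR, FS, CFZ}, and it is a well-known problem to decide whether these numbers are linear, or close to linear (see \cite{CFS}). Random host graphs cannot achieve this, as they do not distinguish $H$ from other graphs of the same maximum degree $\Delta$. Indeed, by a counting argument, a graph containing all such $n$-vertex graphs as induced subgraphs has $\Omega_\Delta(n^{\Delta/2})$ vertices. The host therefore has to be built from $H$ itself.

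We give an asymptotically tight answer to the corresponding problem for vertex-colourings. Let $f_r(H)$ be the smallest order of a graph in which every $r$-colouring of the vertices contains a monochromatic induced copy of $H$. The study of such graphs goes back to Folkman \cite{F}. Brown and R\"odl \cite{BR} showed that $f_r(H) = O_r(n^2 \log^2 n)$ for every $n$-vertex graph $H$, and that quadratic growth is necessary for some $H$. To the best of our knowledge, no bound $O_{r,\Delta}(n^{2-c})$ with an absolute constant $c > 0$ was known for graphs of maximum degree $\Delta$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each of them has at most $d$ earlier neighbours. All logarithms are natural.

\begin{theorem} \label{thm:main}
There exists $c > 0$ such that the following holds for every $\delta \in (0,1]$. Suppose $H$ is a $d$-degenerate graph on $n \ge 3$ vertices, where $1 \le d \le n$. Then there is a graph $G$ with at most
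\[
    \delta^{-4}\, d n \, e^{c \sqrt{\log n \log\log n}}
\]
vertices such that $G[U]$ contains an induced copy of $H$ for every $U \subseteq V(G)$ with $|U| \ge \delta |V(G)|$.
\end{theorem}

Taking $\delta = 1/r$ gives $f_r(H) \le r^4 d n^{1+o(1)}$, with no restriction on the maximum degree of $H$. This is tight in the whole range of $d$. To see this, let $d \le n/2$ and let $H$ consist of $K_{d+1}$ and $n - d - 1$ isolated vertices. Given $G$, remove independent sets of size $n - d$ until either $d$ of them have been removed or none is left. Colour the removed vertices blue and the others red. There is no blue $K_{d+1}$, and a red induced copy of $H$ contains a further independent set of size $n-d$. Hence $f_2(H) \ge (d+1)(n-d) \ge dn/2$. The graph with $d = \lfloor n/2 \rfloor$ also serves for larger $d$. Thus, for every fixed $r \ge 2$ and uniformly in $1 \le d \le n$,
\[
    \max \{ f_r(H) \colon H \text{ is $d$-degenerate and has $n$ vertices} \} = d n^{1 + o(1)}.
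\]
Theorem \ref{thm:main} does not settle the problem for edge-colourings. We also do not know whether the factor $n^{o(1)}$ can be replaced by a constant when $H$ has bounded degree.

\section{Proof}

We first construct a graph which still contains an induced copy of $H$ after any $n/d$ of its vertices are deleted. A blow-up of $H$ does not suffice, because one can delete all the copies of a single vertex. Each vertex of $H$ needs many possible images, and overlapping the many copies of $H$ which provide them creates a dense graph with no room for a large sparse induced subgraph. We resolve this conflict using levels of increasing density. Most of $H$ is placed on the sparsest level, and a vertex whose image has been deleted waits for the next one. The number of waiting vertices drops about as quickly as the density grows, so the resulting copy spans few unwanted edges. These are removed using a cover-free family, in the sense of Kautz and Singleton \cite{KS}. Passing unplaced items from one level to the next is reminiscent of multilevel hashing \cite{BK}, and the exponential potential used below is standard in discrepancy theory (see \cite{R}).

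We repeatedly use the following form of Chernoff's inequality. If $Z$ is stochastically dominated by a sum of independent $[0,1]$-valued random variables with total mean at most $\mu$, then
\begin{equation} \label{eq:chernoff}
    \Pr[Z \ge t] \le (e\mu/t)^t \qquad \text{for every } t > 0.
\end{equation}
The main step is the following lemma.

\begin{lemma} \label{lemma:main}
Let $n$ be sufficiently large, let $H$ be a $d$-degenerate graph on $n$ vertices, where $1 \le d \le n$, and set $Q = \lceil 12 (n/d) \log n \rceil$. Then there exist an integer $K = e^{O(\sqrt{\log n \log \log n})}$ and a graph $\Gamma$ with the following properties. The set $V(\Gamma)$ can be partitioned into at most $3d$ independent sets of size at most $KQ$, and $\Gamma$ contains an induced copy of $H$ after the deletion of any $Q$ or fewer vertices.
\end{lemma}

\begin{proof}
Set $b = \lceil e^{\sqrt{\log n \log\log n}} \rceil$, $L = \lceil 15 \log n \rceil$, and
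\[
    a_j = Qb \, (L/b)^j \qquad \text{for } j \ge 0.
\]
The number $a_j$ will bound the number of vertices still waiting after level $j$. Let $k$ be the smallest integer with $a_k < 1$, and set $M = b^5 L^k$. Then $k = O(\sqrt{\log n / \log\log n})$, so $(\log n)^k$ and $M$ are both $b^{O(1)} = n^{o(1)}$. From $a_k < 1 \le a_{k-1}$ we get
\begin{equation} \label{eq:bk}
    Q \le b^k \le MQ.
\end{equation}

\medskip
\textbf{Step 1: Classes and weights.} For $v \in V(H)$, set $w(v) = \lfloor 6 \deg(v)/d + 5 \log n \rfloor$, and for a set $C$ write $w(C) = \sum_{v \in C} w(v)$. Note that $2 \le w(v) \le Q/2$ and $w(V(H)) \le 6 n \log n$. We claim that there is a partition $\cC$ of $V(H)$ into at most $3d$ independent sets, called \emph{classes}, such that
\begin{equation} \label{eq:classes}
    w(C) \le Q \quad \text{and} \quad |N_H(v) \cap C| \le w(v) \qquad \text{for all } C \in \cC \text{ and } v \in V(H).
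\end{equation}
Go through the vertices in the order witnessing degeneracy, and give each of them a uniformly random colour from $[2d]$ which is not used by its earlier neighbours. Conditioned on the past, each colour is chosen with probability at most $1/d$. By \eqref{eq:chernoff}, a given colour appears more than $w(v)$ times in $N_H(v)$ with probability at most $2^{-5 \log n} \le n^{-3}$. Hence there is a proper colouring in which this never happens. Split each colour class greedily into sets of weight at most $Q$, all but one of which have weight more than $Q/2$. This gives at most $2d + 12 n \log n / Q \le 3d$ sets, as claimed.

Let $h(v)$ be the smallest $j$ such that $w(v) \le b^j$, and set $D_j = \{v \colon h(v) \le j\}$. By \eqref{eq:bk} we have $D_0 = \emptyset$ and $D_k = V(H)$.

\medskip
\textbf{Step 2: A tree of copies.} A \emph{node} is a sequence $\sigma \in [b]^j$ with $0 \le j \le k$, and $|\sigma| = j$ is its \emph{depth}. The \emph{children} of $\sigma$ are its extensions by one entry, and we write $\rho \preceq \sigma$ if $\rho$ is an initial segment of $\sigma$ (possibly $\sigma$ itself). There are at most $2b^k \le n^2$ nodes.

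For each $j \in [k]$, $t \in [b]$ and $C \in \cC$, take a set $W_{j,t,C}$ of $MQ$ new vertices, which we call \emph{shared}. For each node $\sigma$ of depth $j \ge 1$ with last entry $t$, write $W_\sigma = \bigcup_{C} W_{j,t,C}$ and define an injective map $f_\sigma$ on $D_j$ as follows.
\begin{itemize}
    \item If $h(v) = j$, then $f_\sigma(v)$ is a new vertex used by no other node. We call it a \emph{private} vertex of $\sigma$.
    \item For each $C \in \cC$, the restriction of $f_\sigma$ to $C \cap D_{j-1}$ is a uniformly random injection into $W_{j,t,C}$.
\end{itemize}
All these injections are independent. As $|C| \le Q$, even after conditioning on any other values of the maps,
\begin{equation} \label{eq:uniform}
    \Pr[f_\sigma(v) = x] \le \frac{2}{MQ} \qquad \text{for every } v \in D_{j-1} \text{ and every vertex } x.
\end{equation}

Let $V$ be the set of all shared and private vertices. Each of them has a \emph{level} $j$ and a class $C$, defined in the obvious way. A class contains at most $Q/b^{j-1}$ vertices with $h(v) = j$, so it gives rise to at most $bQ$ private vertices on level $j$. Therefore at most $2kbMQ$ vertices of $V$ have any given class, and $|V| \le n^2$.

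We call $(x, y, \tau)$ a \emph{link} if $x = f_\tau(u)$ and $y = f_\rho(v)$ for some $uv \in E(H)$ and some $\rho \preceq \tau$. The node $\tau$ is the \emph{owner} of the link. For a node $\sigma$ of positive depth and $y \in V$, set
\[
    R_\sigma(y) = \{ x \in W_\sigma \colon (x, y, \tau) \text{ is a link for some } \tau \neq \sigma \}.
\]
A set $S \subseteq W_\sigma$ is \emph{$\sigma$-sparse} if $|S \cap R_\sigma(y)| \le 3 \log n$ for every $y \in V$. Finally, for $X \subseteq V$ and a node $\pi$ of depth less than $k$, set
\[
    B_\pi(X) = \{ v \in D_{|\pi|} \colon f_\sigma(v) \in X \text{ for at least $\log n$ children $\sigma$ of $\pi$} \}.
\]

\medskip
\textbf{Step 3: Properties of the maps.} We show that, with probability $1 - o(1)$, all of the following hold.
\begin{enumerate}[(P1)]
    \item For every $y \in V$ on level $i$, the sum of $w(v)$ over all pairs $(\rho, v)$ with $f_\rho(v) = y$ is at most $b^i$.
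    \item For all $x, y \in V$, there are at most $\log n$ nodes $\tau$ such that $(x,y,\tau)$ is a link.
    \item For every $X \subseteq V$ with $|X| \le Q$, we have $\sum_\pi |B_\pi(X)| \le Q$.
    \item Let $j \in [k]$, let $\pi$ be a node of depth $j - 1$, and let $A \subseteq D_{j-1}$ have size at most $a_{j-1}$. Then, for all but at most $b/4$ children $\sigma$ of $\pi$, there is $A' \subseteq A$ such that $|A \setminus A'| \le a_j/3$ and $f_\sigma(A')$ is $\sigma$-sparse.
\end{enumerate}

Property (P1) holds for private vertices by the definition of $h$. If $y \in W_{i,t,C}$, then each of the $b^{i-1}$ nodes of depth $i$ with last entry $t$ contributes an amount in $[0, b^{i-1}]$ with mean at most $w(C)/(MQ) \le 1$, and these amounts are independent. Dividing by $b^{i-1}$ and applying \eqref{eq:chernoff}, we see that (P1) fails at $y$ with probability at most $(e/b)^b = n^{-\omega(1)}$.

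If $y$ is on level $i \le j$, then each node $\rho$ of depth $i$ extends to $b^{j-i}$ nodes of depth $j$. Together with \eqref{eq:classes}, this shows that (P1) at $y$ implies
\begin{equation} \label{eq:degree}
    \big| \{ (\tau, u) \colon |\tau| = j,\ u \in C, \text{ and } f_\rho(v) = y \text{ for some } \rho \preceq \tau,\ v \in N_H(u) \} \big| \le b^j
\end{equation}
for every $C \in \cC$. If $y$ is on a level $i > j$, the set in \eqref{eq:degree} is empty.

For (P2), we may assume that $x$ is shared, say $x \in W_{j,t,C}$, as otherwise there is at most one owner. Suppose first that $y$ is on a level $i < j$. Condition on the maps of depth less than $j$, and assume (P1) holds at $y$. The events that $(x,y,\tau)$ is a link are then independent for different $\tau$, and by \eqref{eq:degree} and \eqref{eq:bk} their probabilities sum to at most $b^j/(MQ) \le 1$. Otherwise, more than one owner is possible only if $y \in W_{j,t,C'}$ for some $C' \neq C$. The events are again independent. Each has probability at most $e_H(C,C')/(MQ)^2 \le 1/(MQ)$, since $e_H(C,C') \le w(C) \le Q$, so their probabilities again sum to at most $1$. In both cases, \eqref{eq:chernoff} bounds the probability of having more than $\log n$ owners by $(e/\log n)^{\log n} = n^{-\omega(1)}$.

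If (P3) fails for $X$, then there are $Q$ distinct pairs $(\pi, v)$, and for each of them $s = \lceil \log n \rceil$ children $\sigma$ of $\pi$, such that $f_\sigma(v) \in X$. These $sQ$ events concern distinct pairs $(\sigma, v)$. By \eqref{eq:uniform} and a union bound over $X$, the pairs and the children, (P3) fails with probability at most
\[
    \big( (n^2 + 1) \cdot n^3 \cdot b^s \cdot (2/M)^s \big)^Q = o(1).
\]

It remains to prove (P4). Fix $\pi$, and condition on the maps of all nodes which are not children of $\pi$. Different children $\sigma$ of $\pi$ have disjoint sets $W_\sigma$, so this determines $R_\sigma(y)$ for every such $\sigma$ and every $y \in V$. By \eqref{eq:degree}, either (P1) is bound to fail, or
\[
    |R_\sigma(y) \cap W_{j,t,C}| \le b^j \qquad \text{for all such } \sigma \text{ and all } y, t, C.
\]
We may assume the latter.

Fix $A$ and a child $\sigma$. Starting with $S = \emptyset$, reveal the values $f_\sigma(v)$ for $v \in A$ one at a time, and keep track of
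\[
    \Phi = \sum_{y \in V} 2^{|S \cap R_\sigma(y)|}.
\]
If adding $f_\sigma(v)$ to $S$ would increase $\Phi$ by at most $\Phi / a_{j-1}$, then add it and \emph{accept} $v$. Otherwise, \emph{reject} $v$. At the end we have $\Phi \le e|V| \le e n^2$, so the image $S$ of the set $A'$ of accepted vertices is $\sigma$-sparse. By \eqref{eq:uniform}, the conditional expectation of the proposed increase is at most $2 b^j \Phi/(MQ)$. Hence, by Markov's inequality, each vertex is rejected with conditional probability at most
\[
    \frac{2 b^j a_{j-1}}{MQ} = \frac{2 b^2 L^{j-1}}{M} \le b^{-3}.
\]
Set $m = \lfloor a_j/3 \rfloor + 1$, and note that $|A| \le a_{j-1} \le 3mb/L$. By \eqref{eq:chernoff}, at least $m$ vertices are rejected with probability at most $b^{-2m}$. The maps of the children are independent, so this happens for more than $b/4$ of them with probability at most $2^b b^{-mb/2} \le e^{-mb}$. There are at most $(n+1)^{a_{j-1}} \le e^{mb/4}$ choices for $A$ and at most $n^2$ choices for $\pi$. As $n^2 e^{-3b/4} = o(1)$, property (P4) follows.

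From now on, fix maps which satisfy (P1)--(P4).

\medskip
\textbf{Step 4: Choosing a branch.} Let $X \subseteq V$ with $|X| \le Q$. We find nodes $\sigma_1 \preceq \dots \preceq \sigma_k$ with $|\sigma_j| = j$, and a level $j(v) \ge h(v)$ for each $v \in V(H)$, such that the map $\phi(v) = f_{\sigma_{j(v)}}(v)$ satisfies
\begin{equation} \label{eq:branch}
    \phi(V(H)) \cap X = \emptyset \qquad \text{and} \qquad S_j := \phi(V(H)) \cap W_{\sigma_j} \text{ is $\sigma_j$-sparse for every } j \in [k].
\end{equation}

For a node $\sigma$ of depth $j \ge 1$ with parent $\pi$, let $z(\sigma)$ be the sum of $|B_\pi(X)|$ and the number of private vertices of $\sigma$ in $X$. Call $\sigma$ \emph{blocked} if $z(\sigma) > a_j/3$ or at least $b/4$ of its children are blocked. By (P3), the sum of $z(\sigma)$ over all nodes of depth $j$ is at most $2bQ$. Therefore the proportion $\beta_j$ of blocked nodes at depth $j$ satisfies
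\[
    \beta_j \le \frac{6bQ}{a_j b^j} + 4 \beta_{j+1} = \frac{6}{L^j} + 4\beta_{j+1},
\]
where $\beta_{k+1} = 0$. It follows that $\beta_1 \le 12/L < 1/4$. In other words, the empty node $\sigma_0$ has fewer than $b/4$ blocked children.

Suppose we have chosen a node $\pi = \sigma_{j-1}$ with fewer than $b/4$ blocked children, and have placed all of $D_{j-1}$ except for a set $A$ of at most $a_{j-1}$ waiting vertices. For $j = 1$ this holds with $A = \emptyset$. Each vertex of $A \setminus B_\pi(X)$ is mapped into $X$ by fewer than $\log n$ children of $\pi$. Hence, all but at most $b/5$ children map at most
\[
    5 a_{j-1} \log n / b \le a_j/3
\]
vertices of $A \setminus B_\pi(X)$ into $X$. As $1/4 + 1/5 + 1/4 < 1$, we can choose such a child $\sigma_j$ which is not blocked and for which (P4) provides a set $A'$. Set $j(v) = j$ for every $v \in A' \cup (D_j \setminus D_{j-1})$ with $f_{\sigma_j}(v) \notin X$. The number of vertices of $D_j$ which are now waiting is at most
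\[
    |A \setminus A'| + a_j/3 + z(\sigma_j) \le a_j,
\]
so the process can continue. Since $a_k < 1$ and $D_k = V(H)$, every vertex is eventually placed. The map $\phi$ is injective and avoids $X$, and $S_j \subseteq f_{\sigma_j}(A')$ is $\sigma_j$-sparse. This gives \eqref{eq:branch}.

\medskip
\textbf{Step 5: Removing unwanted edges.} Set $p = \lfloor 3 \log^2 n \rfloor$. There is a family $\cF$ of at most $\log^6 n$ sets of nodes such that, for every node $\sigma$ and every set $Z$ of at most $p$ other nodes, some $F \in \cF$ contains $\sigma$ and is disjoint from $Z$. Indeed, a random set containing each node with probability $1/(p+1)$ works for a given pair $(\sigma, Z)$ with probability at least $1/(e(p+1))$, and there are at most $(n^2+1)^{p+1}$ pairs. Thus $\lfloor \log^6 n \rfloor$ independent random sets suffice.

Let $\Gamma$ be the graph on $V \times \cF^k$ in which, for each link $(x, y, \tau)$, we join $(x, F_1', \dots, F_k')$ to $(y, F_1, \dots, F_k)$ whenever $\tau \in F_{|\tau|}$. The two ends of a link have different classes. Hence the classes partition $V(\Gamma)$ into at most $3d$ independent sets of size at most $KQ$, where $K = 2kbM|\cF|^k = b^{O(1)}$.

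Suppose at most $Q$ vertices of $\Gamma$ are deleted, and apply Step 4 to the set $X$ of their first coordinates. For $v \in V(H)$ and $j \in [k]$, let $Z_j(v)$ be the set of nodes $\tau \neq \sigma_j$ such that $(x, \phi(v), \tau)$ is a link for some $x \in S_j$. Every such $x$ lies in $R_{\sigma_j}(\phi(v))$, so \eqref{eq:branch} and (P2) give $|Z_j(v)| \le p$. Choose $F_j(v) \in \cF$ which contains $\sigma_j$ and is disjoint from $Z_j(v)$, and set
\[
    \psi(v) = (\phi(v), F_1(v), \dots, F_k(v)).
\]
The map $\psi$ is injective and avoids the deleted vertices. We check that it is an induced embedding.

If $uv \in E(H)$ and $j(u) \ge j(v)$, then $(\phi(u), \phi(v), \sigma_{j(u)})$ is a link and $\sigma_{j(u)} \in F_{j(u)}(v)$. So $\psi(u)$ and $\psi(v)$ are adjacent. Conversely, suppose they are adjacent, say because $(\phi(u), \phi(v), \tau)$ is a link with $\tau \in F_{j}(v)$, where $j = |\tau| = j(u)$. If $\tau \neq \sigma_j$, then $\phi(u)$ is used by two different nodes. It is thus shared and belongs to $S_j$, which gives $\tau \in Z_j(v)$, a contradiction. Hence $\tau = \sigma_j$. By the definition of a link, $\phi(u) = f_{\sigma_j}(u')$ and $\phi(v) = f_\rho(v')$ for some $u'v' \in E(H)$ and $\rho \preceq \sigma_j$. Comparing levels gives $\rho = \sigma_{j(v)}$. As the maps are injective, $u' = u$ and $v' = v$, and so $uv \in E(H)$.
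\end{proof}

To obtain Theorem \ref{thm:main}, we place random blow-ups of $\Gamma$ on the lines of an affine plane. This construction goes back to Brown and R\"odl \cite{BR}, and we follow the version of Nenadov \cite[Section 2]{N} in which points are replaced by blocks. Here the size of a block is matched to the number of deletions which $\Gamma$ tolerates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By adding isolated vertices to $H$ and adjusting $c$, we may assume that $n$ is large. Let $\Gamma$, $Q$ and $K$ be given by Lemma \ref{lemma:main}. After adding isolated vertices, $V(\Gamma)$ is the disjoint union of $\ell = 3d$ independent sets $I_1, \dots, I_\ell$ of size exactly $KQ$. Choose a prime $q \in [q_0, 2q_0]$, where
\[
    q_0 = 400\, \delta^{-2} \ell K \log(\ell K Q).
\]
The vertex set of $G$ is $\mathbb{F}_q^2 \times [Q]$, and we call $\{x\} \times [Q]$ the \emph{block} of the point $x$. As $\ell^2 Q = O(dn \log n)$, the order $q^2 Q$ of $G$ is as required.

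For each line $\lambda \subseteq \mathbb{F}_q^2$ and each $x \in \lambda$, choose $i(\lambda, x) \in [\ell]$. Then, for each vertex $z$ in the block of $x$, choose $g_\lambda(z) \in I_{i(\lambda, x)}$. All choices are uniform and independent. Two vertices $z$ and $z'$ in different blocks are adjacent if $g_\lambda(z) g_\lambda(z') \in E(\Gamma)$, where $\lambda$ is the line through the corresponding points. There are no edges inside the blocks. Since each $I_i$ is independent, any two vertices $z, z' \in \lambda \times [Q]$ are adjacent if and only if their images under $g_\lambda$ are. By Lemma \ref{lemma:main}, it therefore suffices to show that for every $U$ with $|U| \ge \delta q^2 Q$ there is a line $\lambda$ such that $g_\lambda(U \cap (\lambda \times [Q]))$ misses at most $Q$ vertices of $\Gamma$.

Consider first a set $P \subseteq \mathbb{F}_q^2$ with $|P| \ge \delta q^2/2$. There are $q(q+1)$ lines, every point lies on $q+1$ of them, and every two points lie on exactly one. Thus
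\[
    \sum_\lambda \big( |P \cap \lambda| - |P|/q \big)^2 = q|P| - |P|^2/q \le q|P|.
\]
It follows that at most $4q^3/|P| \le 8q/\delta \le q^2/2$ lines contain fewer than $|P|/(2q)$ points of $P$. So there are $m \ge q^2/2$ lines with $|P \cap \lambda| \ge \delta q/4$. Call such a line \emph{balanced} if each $i \in [\ell]$ occurs as $i(\lambda, x)$ for at least $\delta q/(8\ell)$ points $x \in P \cap \lambda$. By the lower-tail Chernoff bound, each of the $m$ lines fails to be balanced with probability at most $\ell e^{-\delta q/(32\ell)} \le e^{-10}$, independently. Hence at least half of them fail with probability at most $2^m e^{-5m} \le e^{-2q^2}$. There are at most $2^{q^2}$ sets $P$, so we can fix the indices $i(\lambda, x)$ in such a way that every $P$ has at least $q^2/4$ balanced lines.

Now fix $U$, and let $P$ be the set of points whose block contains at least $\delta Q/2$ vertices of $U$. Then $|P| \ge \delta q^2/2$. If $\lambda$ is balanced for $P$, then $g_\lambda$ sends at least $\delta^2 q Q/(16\ell)$ vertices of $U$ to independent uniformly random elements of each $I_i$. The probability that their images miss some set of $Q$ vertices of $\Gamma$ is thus at most
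\[
    (\ell K Q)^Q \exp\left( - \frac{\delta^2 q Q}{16 \ell} \cdot \frac{Q}{KQ} \right) \le e^{-4Q}.
\]
The maps $g_\lambda$ are independent, so this happens on every balanced line with probability at most $e^{-q^2 Q}$. A union bound over the at most $2^{q^2 Q}$ sets $U$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ACDFM}
L.~Arag\~ao, M.~Campos, G.~Dahia, R.~Filipe, and J.~P. Marciano.
An exponential upper bound for induced Ramsey numbers.
Preprint, 2025.

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij.
Independent sets in hypergraphs.
\emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BS}
J.~Balogh and W.~Samotij.
An efficient container lemma.
\emph{Discrete Anal.}, Paper No.~17, 2020.

\bibitem{BK}
A.~Z. Broder and A.~R. Karlin.
Multilevel adaptive hashing.
In \emph{Proceedings of the First ACM--SIAM Symposium on Discrete Algorithms}, pages 43--53, 1990.

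\bibitem{BR}
J.~I. Brown and V.~R\"odl.
A Ramsey type problem concerning vertex colourings.
\emph{J. Combin. Theory Ser. B}, 52:45--52, 1991.

\bibitem{CDLRS}
D.~Conlon, D.~Dellamonica~Jr., S.~La~Fleur, V.~R\"odl, and M.~Schacht.
A note on induced Ramsey numbers.
In \emph{A Journey Through Discrete Mathematics}, pages 357--366. Springer, 2017.

\bibitem{CFS}
D.~Conlon, J.~Fox, and B.~Sudakov.
Recent developments in graph Ramsey theory.
In \emph{Surveys in Combinatorics 2015}, pages 49--118. Cambridge University Press, 2015.

\bibitem{CFZ}
D.~Conlon, J.~Fox, and Y.~Zhao.
Extremal results in sparse pseudorandom graphs.
\emph{Adv. Math.}, 256:206--290, 2014.

\bibitem{F}
J.~Folkman.
Graphs with monochromatic complete subgraphs in every edge coloring.
\emph{SIAM J. Appl. Math.}, 18:19--24, 1970.

\bibitem{FS}
J.~Fox and B.~Sudakov.
Induced Ramsey-type theorems.
\emph{Adv. Math.}, 219:1771--1800, 2008.

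\bibitem{KS}
W.~H. Kautz and R.~C. Singleton.
Nonrandom binary superimposed codes.
\emph{IEEE Trans. Inform. Theory}, 10:363--377, 1964.

\bibitem{LR}
T.~{\L}uczak and V.~R\"odl.
On induced Ramsey numbers for graphs with bounded maximum degree.
\emph{J. Combin. Theory Ser. B}, 66:324--333, 1996.

\bibitem{N}
R.~Nenadov.
Erd\H{o}s--Szekeres bound for induced Ramsey numbers.
arXiv:2611.36811, 2026.

\bibitem{NP}
R.~Nenadov and H.~T. Pham.
Short proof of the hypergraph container theorem.
Preprint, 2024.

\bibitem{R}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\emph{J. Comput. System Sci.}, 37:130--143, 1988.

\bibitem{ST}
D.~Saxton and A.~Thomason.
Hypergraph containers.
\emph{Invent. Math.}, 201:925--992, 2015.

\end{thebibliography}

\end{document}
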